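\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}

\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\FF{{\mathcal F}}
\newcommand\one{{\mathbf 1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Forcing graphons among kernels and in tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphon is finitely forcible if it is determined by the densities of finitely many graphs.
Lov\'asz and Szegedy asked whether a graphon that is finitely forcible among graphons
must be finitely forcible among all bounded kernels.
They also asked whether the tensor product of two finitely forcible graphons must be finitely forcible.
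We answer both questions in the negative;
the second answer holds for either notion of forcibility.
The proofs use density-preserving perturbations of graphons
at which the gradients of the densities are linearly dependent.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A large graph is quasirandom as soon as it has the right densities of edges and $4$-cycles~\cite{CGW}.
In the language of graph limits, a constant graphon is determined by two densities.
Lov\'asz and S\'os~\cite{LSos} proved that finitely many densities determine any step graphon, and
Lov\'asz and Szegedy~\cite{LS} began the systematic study of the graphons with this property,
which are called \emph{finitely forcible}.
They are exactly the graphons that occur as unique solutions of extremal problems involving finitely many densities.

There are two versions of this notion in~\cite{LS}.
One may require the densities to single out a graphon \emph{among graphons}, whose values lie in $[0,1]$,
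or \emph{among kernels}, which are only required to be bounded (see Section~\ref{sec:notation} for the definitions).
The first version is the one relevant to extremal graph theory.
The second is formally stronger, and it is better suited to algebraic and variational arguments.
The list of open problems that closes~\cite{LS} includes the following two questions.
\begin{itemize}
\item Is every graphon that is finitely forcible among graphons also finitely forcible among kernels?
\item Is the tensor product of two finitely forcible graphons finitely forcible?
\end{itemize}

Several other problems from that list have been resolved.
Finitely forcible graphons need not have a compact space of typical vertices~\cite{GKV},
they can contain an arbitrary graphon~\cite{CKM}, and
some extremal problems have no finitely forcible optimum~\cite{GKL}.
Regarding forcing among kernels,
Grzesik, Kr\'al' and Pikhurko~\cite{GKP} extended the theorem of Lov\'asz and S\'os to this setting,
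Zhang~\cite{Zha} recently constructed non-constant real-analytic finitely forcible kernels, and
Shu, Yu and Zhang~\cite{SYZ} studied the infinitesimal version of the notion.
To our knowledge, the two questions above have remained open.
We settle both.

\begin{theorem}
\label{thm:range}
There exists a graphon $W$ that is finitely forcible among graphons but not among kernels.
Moreover, $\lambda W$ is not finitely forcible among graphons for any $\lambda\in(0,1)$.
\end{theorem}

Since $\lambda W$ is the tensor product of $W$ and a constant graphon,
Theorem~\ref{thm:range} also answers the second question for forcing among graphons.
The next theorem answers it for both notions at once.
A graphon is \emph{bipartite} if all odd cycles have density zero in it.

\begin{theorem}
\label{thm:tensor}
There exists a graphon $U$ that is finitely forcible among kernels such that,
for every non-zero bipartite graphon $V$, the product $U\otimes V$ is not finitely forcible even among graphons.
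\end{theorem}

One can take $V$ to be the limit of balanced complete bipartite graphs, which is finitely forcible among kernels.
We also show that the two factors can be equal (Corollary~\ref{cor:square}).

The usual way to show that a limit object is not forced is to perturb it and
restore the prescribed densities by the Implicit Function Theorem.
This works when the gradients of the densities are linearly independent;
see~\cite{LS} for graphons and~\cite{Kur} for permutons.
In their work on quasirandom permutations,
Kr\'al', Lee and Noel~\cite{KLN} went further by examining the Hessian of a combination of densities with zero gradient.
If the gradients satisfy a single linear relation and
the corresponding Hessian is indefinite on their common kernel, then the perturbation still exists;
a definite Hessian rules it out.

A similar dichotomy appears in our examples.
Each of them contains an infinite sequence of cells with measures $1/2,1/4,1/8,\ldots$.
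If the ratios of consecutive measures are allowed only to increase,
then a combination of two power sums has a definite Hessian and the sequence is rigid.
If the ratios may also decrease, then the Hessian is indefinite, and
in fact any finite number of power sums can be preserved.
It remains to restrict the ratios by a mechanism that is easily destroyed.
In Theorem~\ref{thm:range}, this is the inequality $W\le 1$.
In Theorem~\ref{thm:tensor}, it is a relation between the cells that only odd cycles detect.
Our perturbations can be parameterized so that the classical Implicit Function Theorem completes the argument.

The sequence of measures is analyzed in Section~\ref{sec:sequence}.
In Section~\ref{sec:dependent}, we derive a general condition for a graphon not to be finitely forcible (Theorem~\ref{thm:perturb}).
Section~\ref{sec:forcing} contains the tools for forcing;
they are proven for kernels, so they make no use of non-negativity.
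Theorems~\ref{thm:range} and~\ref{thm:tensor} are proven in Sections~\ref{sec:first} and~\ref{sec:second}, respectively.

\section{Notation}
\label{sec:notation}

We write $\NN=\{1,2,\ldots\}$ and $[q]=\{1,\ldots,q\}$.
All graphs are finite and simple.
All probability spaces are standard and may have atoms;
each can be replaced by $[0,1]$ without affecting any density.
The measure of a set $A$ is denoted by $|A|$, and sets and functions are considered up to null sets.

A \emph{kernel} on a probability space $X$ is a bounded symmetric measurable function $W:X^2\to\RR$, and
a \emph{graphon} is a kernel with values in $[0,1]$.
The \emph{degree} of $u\in X$ is $d(u)=\int W(u,v)\dd v$, and the \emph{density} of a graph $F$ is
\[t(F,W)=\int_{X^{V(F)}}\prod_{ij\in E(F)}W(u_i,u_j)\prod_{i\in V(F)}\dd u_i.\]
Two kernels \emph{agree} on a set $\FF$ of graphs if each $F\in\FF$ has the same density in both.
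They are \emph{equivalent} if they agree on all graphs.
A graphon $W$ is \emph{finitely forcible among graphons} (\emph{among kernels})
if there is a finite set $\FF$ such that every graphon (every kernel) that agrees with $W$ on $\FF$ is equivalent to $W$.
The \emph{tensor product} of kernels $U$ and $V$ is defined on the product of their spaces by
\[(U\otimes V)\bigl((u,u'),(v,v')\bigr)=U(u,v)V(u',v').\]
It satisfies $t(F,U\otimes V)=t(F,U)\,t(F,V)$ for every graph $F$.

For bounded functions $\Phi:X\times Y\to\RR$ and $\Psi:Y\times Z\to\RR$, we set
\[\Phi^T(v,u)=\Phi(u,v)\qquad\mbox{and}\qquad(\Phi\circ\Psi)(u,w)=\int_Y\Phi(u,v)\Psi(v,w)\dd v.\]
These operations correspond to the adjoint and the product of integral operators.
In particular, each of $\Phi\circ\Phi^T=0$ and $\Phi^T\circ\Phi=0$ is equivalent to $\Phi=0$.

Our graphons consist of several parts that are distinguished by their degrees, as in~\cite{GKV}.
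A \emph{$q$-system} $M$ consists of probability spaces $X_1,\ldots,X_q$, called \emph{parts}, and
bounded measurable functions $M_{ij}:X_i\times X_j\to\RR$, called \emph{tiles}, such that $M_{ji}=M_{ij}^T$ for all $i,j\in[q]$.
Integrals of tiles are always taken with respect to the probability measures on the parts.
Set
\[\delta=\frac{1}{2q(q+1)},\qquad \gamma=1-q\delta\qquad\mbox{and}\qquad d_i=\frac{i}{q+1}\quad\mbox{for $i\in[q]$.}\]
The kernel $K[M]$ is defined on the disjoint union of $X_1,\ldots,X_q$, each scaled to have measure $\delta$, and
an arbitrary additional part $X_0$ of measure $\gamma$.
It is equal to $M_{ij}$ on $X_i\times X_j$ for $i,j\in[q]$ and to zero on $X_0\times X_0$.
For $u\in X_i$, $i\in[q]$, and $v\in X_0$, its value at $(u,v)$ and at $(v,u)$ is
\[c_i(u)=\frac{1}{\gamma}\left(d_i-\delta\sum_{j\in[q]}\int_{X_j}M_{ij}(u,w)\dd w\right).\]
Every point of $X_i$, $i\in[q]$, has degree $d_i$ in $K[M]$, and
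all points of $X_0$ have the same degree, which we denote by $d_0$.

Note that $2q\delta\le d_i\le\gamma$ for $i\in[q]$.
So, if all tiles take values in $[0,2]$, then each $c_i$ takes values in $[0,1]$ and $d_0\le q\delta<d_1$.
In particular, if the tiles take values in $[0,1]$, then $K[M]$ is a graphon.
Whenever $d_0,\ldots,d_q$ are distinct, the indicator of $X_i$ is the following polynomial in the degree:
\begin{equation}
e_i(u)=\prod_{j\in\{0,\ldots,q\}\setminus\{i\}}\frac{d(u)-d_j}{d_i-d_j}.
\label{eq:indicator}
\end{equation}
Finally, a system $M'$ is a \emph{blow-up} of $M$
if its tiles are the pullbacks of the tiles of $M$ under measure-preserving maps from the parts of $M'$ to those of $M$.
In this case, $K[M']$ and $K[M]$ are equivalent.

\section{Perturbations of a geometric sequence}
\label{sec:sequence}

For a summable sequence $x=(x_k)_{k\in\NN}$ of non-negative reals,
let $p_j(x)=\sum_k x_k^j$ be its $j$-th \emph{power sum}, $j\in\NN$.
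Let $\Delta$ be the set of strictly decreasing positive sequences with $p_1(x)=1$, and
let $g\in\Delta$ be given by $g_k=2^{-k}$.
We have $p_2(g)=1/3$ and $p_4(g)=1/15$.
We start with two restrictions, each of which makes $g$ rigid.

\begin{lemma}
\label{lem:ratio}
Let $y$ be a sequence of non-negative reals such that $y_k\ge 2y_{k+1}$ for all $k\in\NN$.
If $p_2(y)=1/3$ and $p_4(y)=1/15$, then $y=g$.
\end{lemma}

\begin{proof}
The assumption on the ratios gives $3\sum_{l>k}y_l^2\le 4y_{k+1}^2$. Hence,
\begin{equation}
5p_4(y)-3p_2(y)^2=2\sum_k y_k^2\left(y_k^2-3\sum_{l>k}y_l^2\right)\ge 2\sum_k y_k^2\left(y_k^2-4y_{k+1}^2\right).
\label{eq:definite}
\end{equation}
The left side is zero and every summand on the right side is non-negative.
So, $y_{k+1}=y_k/2$ whenever $y_k>0$.
Since $y_1>0$, we get $y_k=2^{1-k}y_1$ for all $k$, and $p_2(y)=1/3$ yields $y_1=1/2$.
\end{proof}

\begin{lemma}
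\label{lem:half}
Let $y$ be a non-increasing sequence of positive reals such that for every $k$ there exists $l$ with $y_l=y_k/2$.
If $p_1(y)\le 1$ and $p_2(y)=1/3$, then $y=g$.
\end{lemma}

\begin{proof}
All of the numbers $y_k/2,y_k/4,\ldots$ appear after $y_k$, and so $\sum_{l>k}y_l\ge y_k$. It follows that
\[1\ge p_1(y)^2=p_2(y)+2\sum_k y_k\sum_{l>k}y_l\ge 3p_2(y)=1.\]
Thus $p_1(y)=1$ and $\sum_{l>1}y_l=y_1$.
Consequently, $y_1=1/2$ and the sequence has no terms other than $y_1,y_1/2,y_1/4,\ldots$, each appearing once.
\end{proof}

Let us explain how Lemma~\ref{lem:ratio} relates to the Hessian test of~\cite{KLN};
this paragraph is not needed for the proofs.
Perturb $g$ within $\Delta$ by changing finitely many of the ratios $y_k/y_{k+1}$ to $2+s_k^2$.
All power sums have zero gradient at $s=0$, and
\eqref{eq:definite} shows that the Hessian of $5p_4-3p_2^2$ is positive definite.
If the ratios are $2+s_k^2-t_k^2$ instead, the Hessian becomes indefinite.
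The proof in~\cite{KLN} merges a positive and a negative direction into one variable that can correct an error of either sign.
Here, this variable is just the ratio itself, so we may work with the terms of the sequence directly.
The resulting computation is the one used by Glebov, Grzesik, Klimo\v sov\'a and Kr\'al'~\cite{GGKK} for infinite unions of cliques.

\begin{lemma}
\label{lem:implicit}
For every $n\in\NN$ and $\varepsilon>0$, there exists $y\in\Delta$ such that
$\sup_k|y_k-g_k|<\varepsilon$, $p_j(y)=p_j(g)$ for all $j\in[n]$, and $p_j(y)\neq p_j(g)$ for some $j>n$.
\end{lemma}

\begin{proof}
Set $y_{n+1}=g_{n+1}+z$ and $y_k=g_k$ for $k>n+1$.
Consider the equations $p_j(y)=p_j(g)$, $j\in[n]$, in the unknowns $y_1,\ldots,y_n$.
Their Jacobian matrix at $g$ is $(jg_k^{j-1})_{j,k\in[n]}$.
This is a Vandermonde matrix with rescaled rows, and so it is invertible.
By the Implicit Function Theorem,
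the equations have a solution for every $z$ close to zero, and this solution tends to $g$ as $z\to 0$.
For a small enough $z\neq 0$, it is positive, strictly decreasing and within $\varepsilon$ of $g$.
It belongs to $\Delta$ since $p_1(y)=1$.

Let $m$ be the first index with $y_m\neq g_m$.
Both sequences are strictly decreasing and they differ in finitely many terms.
Hence, $(p_j(y)-p_j(g))/\max\{y_m,g_m\}^j$ tends to $1$ or $-1$ as $j\to\infty$.
\end{proof}

\section{Linearly dependent gradients}
\label{sec:dependent}

The gradients of graph densities are linearly dependent at every kernel $K[M]$.
Indeed, the functional $\int\prod_{j=0}^q(d(u)-d_j)^2\dd u$ is a constant plus a non-trivial combination of densities of stars, and
it attains its minimum over all kernels at $K[M]$.
We therefore perturb $K[M]$ inside a family on which all densities are functions of the power sums.

For $x\in\Delta$, let $\NN_x$ be the set $\NN$ with the probability measure giving mass $x_k$ to $k$.
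A family $(M^x)_{x\in\Delta}$ of $q$-systems, $q\ge 2$, is \emph{polynomial} if the following holds.
\begin{itemize}
\item The $i$-th part of $M^x$ is $\NN_x^{r_i}\times S_i$,
      where $r_i\in\NN$ and $S_i$ is a finite set with the uniform measure; neither depends on $x$.
\item Once the coordinates in $S_i$ and $S_j$ are fixed,
      the tile $M^x_{ij}$ is a polynomial in the quantities $x_k$ and $\one_{k=l}$,
      where $k$ and $l$ run over the $r_i+r_j$ integer coordinates of its two arguments.
      The coefficients do not depend on $x$.
\item The first two parts are copies of $\NN_x$, and $M^x_{12}(k,l)=\one_{k=l}$.
\end{itemize}

\begin{lemma}
\label{lem:polynomial}
If $(M^x)_{x\in\Delta}$ is a polynomial family and $F$ is a graph,
then $t(F,K[M^x])$ is a polynomial in finitely many power sums of $x$.
\end{lemma}

\begin{proof}
Call a function of $x$ and of finitely many integer variables \emph{tame}
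if it is a polynomial in the power sums of $x$ and in the quantities $x_k$ and $\one_{k=l}$,
where $k$ and $l$ are distinct variables.
Sums and products of tame functions are tame.
We claim that if $f$ is tame, then so is its integral $\sum_k x_kf$ over one of the variables.
It suffices to consider a monomial $f$.
If $f$ has a factor $\one_{k=l}$, the sum is obtained by substituting $l$ for $k$ in $x_kf$.
Otherwise, $f$ depends on $k$ only through a factor $x_k^j$, $j\ge 0$, and the sum replaces this factor with $p_{j+1}(x)$.

It follows that the functions $c_i$ in the definition of $K[M^x]$ are tame when the coordinate in $S_i$ is fixed.
Split the integral defining $t(F,K[M^x])$ according to the part containing each vertex of $F$ and its coordinate in $S_i$.
Each of the finitely many resulting pieces is the integral of a tame function over all of its integer variables.
Hence, it is a polynomial in the power sums.
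\end{proof}

The next theorem will give the negative statements in both of our main results.

\begin{theorem}
\label{thm:perturb}
Let $(M^x)_{x\in\Delta}$ be a polynomial family such that the tiles of $M^g$ take values in $[0,1]$.
For every finite set $\FF$ of graphs and every $\varepsilon>0$,
there exist $y\in\Delta$ with $\sup_k|y_k-g_k|<\varepsilon$ and a tree $T$ such that
$K[M^y]$ and $K[M^g]$ agree on $\FF$ but $t(T,K[M^y])\neq t(T,K[M^g])$.
\end{theorem}

\begin{proof}
We may assume that $K_2\in\FF$.
By Lemma~\ref{lem:polynomial}, there exists $n$ such that
$t(F,K[M^x])$ is a polynomial in $p_1(x),\ldots,p_n(x)$ for every $F\in\FF$.
Let $y$ be the sequence given by Lemma~\ref{lem:implicit}.
Then $K[M^y]$ and $K[M^g]$ agree on $\FF$.

The density of $K_2$ is $\gamma d_0+\delta(d_1+\cdots+d_q)$, and so $d_0$ is the same for the two kernels.
Thus the same polynomials \eqref{eq:indicator} give the indicators of the parts in both of them.
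For $x\in\{g,y\}$ and $j\ge 2$, we obtain
\[p_j(x)=\delta^{-j}\int e_1(u)\left(\int K[M^x](u,v)\,e_2(v)\dd v\right)^{j-1}\dd u,\]
where both integrals are over the whole space of $K[M^x]$.
Expanding $e_1$ and $e_2$ in powers of the degree turns the right side into a linear combination of densities of trees,
with the same coefficients for $x=g$ and $x=y$.
Since $p_j(y)\neq p_j(g)$ for some $j\ge 2$, one of these trees has different densities in the two kernels.
\end{proof}

\section{Forcing identities}
\label{sec:forcing}

We next describe the properties of systems that we will force.
The method of expressing them by rooted graphs is from~\cite{LS}, and its version for graphons with parts is from~\cite{GKV}.
We give the proofs since we need them for kernels.

A \emph{term} of type $(i,j)$ is a formula that defines a function on $X_i\times X_j$ in every $q$-system.
Some terms are called \emph{free}.
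Terms are built by the following rules, applied to terms of matching types.
\begin{itemize}
\item Each tile is a term, and each real constant is a free term of every type.
\item Linear combinations and transposes of terms are terms; those of free terms are free.
\item The pointwise product of a term and a free term is a term; it is free if both factors are.
\item If $\Phi$ and $\Psi$ are terms, then $\Phi\circ\Psi$ is a free term.
\end{itemize}
Composing with the constant $1$ integrates out a variable,
so functions such as $\int M_{12}(u,w)\dd w$ and the integrals of their powers are free terms.
An \emph{identity} is a statement that two terms are equal almost everywhere.
A kernel is a $1$-system, so these definitions apply to kernels too.

\begin{lemma}
\label{lem:kernel}
If a kernel $W$ satisfies a finite list of identities,
then there is a finite set $\FF$ of graphs such that every kernel agreeing with $W$ on $\FF$ satisfies them.
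\end{lemma}

\begin{proof}
For a graph with two distinct roots, its \emph{rooted density} is the function of two variables obtained
by integrating only over the non-root vertices in the definition of density.
By induction, every term is a linear combination of rooted densities, and
every free term is such a combination in which the roots are non-adjacent.
Indeed, a product corresponds to gluing two graphs along both roots,
which creates no parallel edges when one of the factors is free.
A composition corresponds to gluing the second root of one graph to the first root of the other;
the two remaining roots are then non-adjacent.

Write an identity as $\Phi=0$.
It holds if and only if $\iint(\Phi\circ\Phi^T)^2=0$.
As $\Phi\circ\Phi^T$ is free, this integral is a linear combination of graph densities with coefficients independent of the kernel.
Let $\FF$ consist of the graphs appearing in these combinations.
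\end{proof}

\begin{lemma}
\label{lem:system}
Let $M$ be a $q$-system with values in $[0,1]$ that satisfies a finite list of identities.
There is a finite set $\FF$ of graphs such that
every kernel agreeing with $K[M]$ on $\FF$ is equal to $K[M']$ for some $q$-system $M'$ satisfying the same identities.
\end{lemma}

\begin{proof}
Let $d_0,\ldots,d_q$ be the degrees in $K[M]$, which are distinct, and
let $e_0,\ldots,e_q$ be the free terms given by \eqref{eq:indicator}.
The kernel $W=K[M]$ satisfies the following identities for every $i\in[q]$:
\begin{gather*}
\prod_{j=0}^q(d(u)-d_j)=0,\qquad \int e_i(u)\dd u=\delta,\qquad e_0(u)e_0(v)W(u,v)=0,\\
e_i(u)e_0(v)\left(\gamma W(u,v)-d_i+\int W(u,w)(1-e_0(w))\dd w\right)=0.
\end{gather*}
Any kernel $W$ satisfying them is equal to $K[M']$,
where the $i$-th part of $M'$ is the set of points of degree $d_i$ and the tiles are the restrictions of $W$.

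Given a term $\Phi$ of type $(i,j)$ for $q$-systems,
define a term $\widehat\Phi$ for kernels by replacing each tile with $W$ and
each integration over a part $X_l$ with integration against $e_l/\delta$.
Then $M'$ satisfies $\Phi=0$ if and only if $W$ satisfies $e_i(u)e_j(v)\widehat\Phi(u,v)=0$.
It remains to apply Lemma~\ref{lem:kernel} to the displayed identities together with the translations of the given ones.
\end{proof}

A function $E:X\times Y\to\RR$ is a \emph{block function} if it is the indicator of a finite or countable union $\bigcup_k A_k\times B_k$,
where the sets $A_k\subseteq X$ are pairwise disjoint, the sets $B_k\subseteq Y$ are pairwise disjoint, and all of them have positive measure.
The next lemma shows that being a block function is expressed by two identities.

\begin{lemma}
\label{lem:block}
Let $E:X\times Y\to\RR$ be bounded and measurable, and set
$a(u)=\int E(u,v)\dd v$, $b(v)=\int E(u,v)\dd u$ and $H=E\circ E^T\circ E$.
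\begin{enumerate}[(i)]
\item $E$ is a block function if and only if $H(u,v)=a(u)b(v)E(u,v)$ and $E\cdot H=H$.
\item If $X=Y$ and $E$ is a symmetric block function with $a=1/2$,
      then $X$ splits into two sets of measure $1/2$ such that
      $E$ is the indicator either of the pairs in the same half or of the pairs in different halves.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E$ is a block function, then $H$ is equal to $|A_k||B_k|$ on $A_k\times B_k$ and to zero elsewhere,
so both identities hold.

Conversely, suppose that they hold.
Let $E_0(u,v)$ be $E(u,v)$ if $a(u)=0$, and zero otherwise.
The first identity gives $E_0\circ E^T\circ E=0$.
Composing with $E_0^T$, we get $(E\circ E_0^T)^T\circ(E\circ E_0^T)=0$.
Hence $E\circ E_0^T=0$, which implies $E_0\circ E_0^T=0$ and so $E_0=0$.
In other words, $E(u,v)=0$ whenever $a(u)=0$.
Symmetrically, $E(u,v)=0$ whenever $b(v)=0$.
The two identities together give $a(u)b(v)E(u,v)(E(u,v)-1)=0$, and so $E$ takes only the values $0$ and $1$.

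Let $N(u)=\{v:E(u,v)=1\}$. The second identity yields
\[\iint|N(u)\cap N(u')|\cdot|N(u')\setminus N(u)|\dd u\dd u'=\iint H(u,v)(1-E(u,v))\dd u\dd v=0.\]
Thus $N(u)$ and $N(u')$ are disjoint or equal for almost every pair $(u,u')$.
Let $\nu$ be the distribution of the indicator of $N(u)$ in the separable space $L^2(Y)$.
The continuous function $\langle f,f'\rangle\cdot\|f-f'\|$ vanishes almost everywhere with respect to $\nu\times\nu$, and
so it vanishes for all $f$ and $f'$ in the support of $\nu$.
The indicators form a closed subset of $L^2(Y)$.
Therefore, the non-zero elements of the support are the indicators of pairwise disjoint sets $B_k$ of positive measure, and
there are at most countably many of them.
Setting $A_k=\{u:N(u)=B_k\}$ and discarding the indices with $|A_k|=0$ proves~(i).

Under the assumptions of~(ii), both families $(A_k)$ and $(B_k)$ cover $X$ and all their members have measure $1/2$.
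So, there are two blocks.
By the symmetry of $E$, we have $\{A_1,A_2\}=\{B_1,B_2\}$, and (ii) follows.
\end{proof}

\section{First counterexample}
\label{sec:first}

This section is devoted to Theorem~\ref{thm:range}.
For $x\in\Delta$, let $L^x$ be the $2$-system with both parts equal to $\NN_x$ and with the tiles
\[L^x_{12}(k,l)=\one_{k=l},\qquad L^x_{22}=0,\qquad
  L^x_{11}(k,l)=1-(1-\one_{k=l})(x_k-2x_l)(2x_k-x_l).\]
This is a polynomial family.
For $k\neq l$, the product $(g_k-2g_l)(2g_k-g_l)$ lies in $[0,1/2]$.
Hence, $L^g_{11}$ takes values in $[1/2,1]$ and $K[L^g]$ is a graphon.

\begin{lemma}
\label{lem:first}
The graphon $K[L^g]$ is finitely forcible among graphons.
\end{lemma}

\begin{proof}
For a $2$-system $L$, write $E=L_{12}$ and define $a$ and $b$ as in Lemma~\ref{lem:block}.
The system $L^g$ has the following properties, each of which is expressed by identities:
\begin{enumerate}[(a)]
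\item $E$ is a block function and $E(u,v)(a(u)-b(v))=0$,
\item $L_{22}=0$ and $L_{11}(u,u')=1-(a(u)-2a(u'))(2a(u)-a(u'))-(E\circ E^T)(u,u')^2$,
\item $\int a=1/3$ and $\int a^3=1/15$.
\end{enumerate}
By Lemma~\ref{lem:system}, every graphon that agrees with $K[L^g]$ on a suitable finite set of graphs
is equal to $K[L]$ for a system $L$ satisfying (a)--(c).
The tiles of $L$ are restrictions of a graphon, and so $L_{11}\le 1$.

By (a), the tile $E$ is the indicator of $\bigcup_k A_k\times B_k$ with $|A_k|=|B_k|$.
Let $y_k=|A_k|$, where the blocks are ordered so that the sequence is non-increasing;
if there are finitely many blocks, we append zeros.
On $A_k$, we have $a=y_k$.
By (b), the tile $L_{11}$ is equal to $1$ on $A_k\times A_k$ and
to $1-(y_k-2y_l)(2y_k-y_l)$ on $A_k\times A_l$ for $k\neq l$.
The inequality $L_{11}\le 1$ now implies that $y_k\ge 2y_{k+1}$ for every $k$.
By (c), we have $p_2(y)=1/3$ and $p_4(y)=1/15$, and Lemma~\ref{lem:ratio} yields $y=g$.
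In particular, the sets $A_k$ and $B_k$ cover the two parts, and $L$ is a blow-up of $L^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $W=K[L^g]$.
It is finitely forcible among graphons by Lemma~\ref{lem:first}, and
it is not finitely forcible among kernels by Theorem~\ref{thm:perturb}.

Fix $\lambda\in(0,1)$ and a finite set $\FF$ of graphs.
Apply Theorem~\ref{thm:perturb} with $\varepsilon$ so small that
the tiles of $L^y$ take values between $0$ and $\min\{2,1/\lambda\}$.
The functions $c_i$ then take values in $[0,1]$, and so $\lambda K[L^y]$ is a graphon.
Scaling a kernel by $\lambda$ multiplies the density of a graph $F$ by $\lambda^{|E(F)|}$.
Hence, $\lambda K[L^y]$ agrees with $\lambda W$ on $\FF$ but is not equivalent to it.
\end{proof}

\section{Second counterexample}
\label{sec:second}

We now turn to Theorem~\ref{thm:tensor}.
We attach a gadget to each ordered pair of cells.
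The gadget is a union of two cliques if the second cell directly follows the first, and it is a complete bipartite graph otherwise.

Formally, for $x\in\Delta$ and $R\subseteq\NN^2$,
let $M^{x,R}$ be the $3$-system with the parts $\NN_x$, $\NN_x$ and $\NN_x^2\times\{-1,1\}$ and with the following tiles:
\begin{align*}
M_{11}&=0,\qquad M_{22}=0,\qquad M_{12}(k,l)=\one_{k=l},\\
M_{31}\bigl((k,l,s),k'\bigr)&=\one_{k=k'},\qquad M_{32}\bigl((k,l,s),l'\bigr)=\one_{l=l'},\\
M_{33}\bigl((k,l,s),(k',l',s')\bigr)&=\begin{cases}
   \one_{k=k'}\one_{l=l'}\one_{s=s'} & \mbox{if $(k,l)\in R$,}\\
   \one_{k=k'}\one_{l=l'}\one_{s=-s'} & \mbox{otherwise.}
   \end{cases}
\end{align*}
Our graphon is $U=K[M^{g,R_0}]$, where $R_0=\{(k,k+1):k\in\NN\}$.

\begin{lemma}
\label{lem:second}
The graphon $U$ is finitely forcible among kernels.
\end{lemma}

\begin{proof}
For a $3$-system $M$, write $E=M_{12}$, $C=M_{31}$, $D=M_{32}$ and $P=M_{33}$.
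Define $a$ and $b$ from $E$ as in Lemma~\ref{lem:block}, and for $w\in X_3$ set
\[\alpha(w)=\int C(w,u)\dd u,\quad \beta(w)=\int D(w,v)\dd v,\quad \tau(w)=\int P(w,w')(P\circ P)(w,w')\dd w'.\]
Consider the following properties, each of which is expressed by identities:
\begin{enumerate}[(a)]
\item $E$, $C$, $D$ and $P$ are block functions, $M_{11}=0$ and $M_{22}=0$,
\item $E(u,v)(a(u)-b(v))=0$, $C^T\circ C=E\circ E^T$ and $D^T\circ D=E^T\circ E$,
\item $(C^T\circ D)(u,v)=a(u)b(v)$,
\item $\int P(w,w')\dd w'=\alpha(w)\beta(w)/2$,
\item $P(w,w')\bigl((C\circ C^T)(w,w')\cdot(D\circ D^T)(w,w')-\alpha(w)\beta(w)\bigr)=0$,
\item $\tau(w)(\alpha(w)-2\beta(w))=0$ and $\int C(w,u)\tau(w)\dd w=a(u)^6/32$,
\item $\int a=1/3$.
\end{enumerate}
In $M^{g,R_0}$, the point $w=(k,l,s)$ has mass $g_kg_l/2$, and $\alpha(w)=g_k$ and $\beta(w)=g_l$.
The properties other than (f) follow directly from the definition.
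The value of $\tau(w)$ is $(g_kg_l/2)^2$ if $l=k+1$, and it is zero otherwise.
Since $2(g_kg_{k+1}/2)^3=g_k^6/32$, property (f) holds too.
By Lemma~\ref{lem:system}, it suffices to show that every $3$-system $M$ satisfying (a)--(g) is a blow-up of $M^{g,R_0}$.

By (a) and (b), the tile $E$ is the indicator of $\bigcup_k A_k\times B_k$ with $|A_k|=|B_k|$;
let $y_k>0$ be this common measure.
There is at least one block by (g), and we order the blocks so that $y_1\ge y_2\ge\cdots$.
The function $E\circ E^T$ is equal to $y_k$ on $A_k\times A_k$ and to zero elsewhere.
If $C$ is the indicator of $\bigcup_k C_k\times A'_k$,
then $C^T\circ C$ is equal to $|C_k|$ on $A'_k\times A'_k$ and to zero elsewhere.
So (b) implies, after relabeling, that $A'_k=A_k$ and $|C_k|=y_k$.
In the same way, $D$ is the indicator of $\bigcup_l D_l\times B_l$ with $|D_l|=y_l$.
By (c), the set $Q_{kl}=C_k\cap D_l$ has measure $y_ky_l$.
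We have $\alpha=y_k$ and $\beta=y_l$ on $Q_{kl}$, and $\alpha\beta=0$ outside the union of these sets.

We next determine $P$.
Since $P$ is non-negative, (d) shows that $P(w,w')=0$ if $w$ lies in no set $Q_{kl}$.
If $w\in Q_{kl}$ and $P(w,w')=1$, then both $(C\circ C^T)(w,w')$ and $(D\circ D^T)(w,w')$ are non-zero by (e), and so $w'\in Q_{kl}$.
Hence, $P$ is supported on the union of the squares $Q_{kl}\times Q_{kl}$.
By (d), we can apply Lemma~\ref{lem:block}(ii) to each $Q_{kl}$ with its normalized measure.
So, $Q_{kl}$ splits into two halves, and $P$ joins either the points in the same half or the points in different halves.
Let $R$ be the set of pairs $(k,l)$ for which the former holds.
Then $\tau$ is positive on $Q_{kl}$ for $(k,l)\in R$, and it is zero everywhere else.

The first identity in (f) says that $y_l=y_k/2$ for every $(k,l)\in R$.
The second implies that for every $k$ there exists $l$ with $(k,l)\in R$;
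in particular, there are infinitely many blocks.
We have $p_1(y)\le 1$ because the sets $A_k$ are disjoint, and $p_2(y)=1/3$ by (g).
Lemma~\ref{lem:half} now gives $y=g$, and consequently $R=R_0$.
The sets $A_k$, $B_l$ and $Q_{kl}$ thus cover the three parts, and $M$ is a blow-up of $M^{g,R_0}$.
\end{proof}

The proof above read the set $R$ from the triangles.
Bipartite graphs carry no information about it.
The reason is the classical failure of cancellation for products with a bipartite graph (see~\cite{Lov}).

\begin{lemma}
\label{lem:twist}
If $F$ is a bipartite graph, then $t(F,K[M^{x,R}])=t(F,K[M^{x,\emptyset}])$ for all $x\in\Delta$ and $R\subseteq\NN^2$.
\end{lemma}

\begin{proof}
We may assume that the two kernels are defined on the same space.
Let $\iota$ be the measure-preserving involution that maps $(k,l,s)$ to $(k,l,-s)$ for $(k,l)\in R$ and fixes all other points.
The functions $c_i$ and the tiles other than $M_{33}$ depend neither on $R$ nor on the coordinate $s$.
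Together with the definition of $M_{33}$, this gives
\[K[M^{x,R}](u,v)=K[M^{x,\emptyset}](u,\iota(v))\]
for all $u$ and $v$.
The lemma follows by applying $\iota$ to the variables of one color class of $F$ in the integral defining the density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
The graphon $U$ is finitely forcible among kernels by Lemma~\ref{lem:second}.
Let $V$ be a non-zero bipartite graphon and let $\FF$ be a finite set of graphs.
The family $(M^{x,\emptyset})_{x\in\Delta}$ is polynomial.
Let $y$ and $T$ be the sequence and the tree that Theorem~\ref{thm:perturb} provides for this family and $\FF$, and
set $U'=K[M^{y,\emptyset}]$.
All tiles take values in $\{0,1\}$, and so $U'$ is a graphon.
By Lemma~\ref{lem:twist}, we have $t(F,U')=t(F,U)$ for every bipartite $F\in\FF$, and $t(T,U')\neq t(T,U)$.

A graph that is not bipartite contains an odd cycle, and so its density in $V$ is zero.
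Hence, $U'\otimes V$ and $U\otimes V$ agree on $\FF$.
On the other hand, $T$ is a subgraph of $K_{m,m}$ for some $m$, and two applications of Jensen's inequality give
$t(T,V)\ge t(K_{m,m},V)\ge t(K_2,V)^{m^2}>0$.
It follows that $t(T,U'\otimes V)\neq t(T,U\otimes V)$.
\end{proof}

Let $V_0$ be the graphon on two atoms of mass $1/2$ that is equal to $1$ between the atoms and to $0$ on each of them.
By Lemma~\ref{lem:block}(ii), a kernel is equivalent to $V_0$
if it is a block function with all degrees $1/2$ and with triangle density zero.
So, $V_0$ is finitely forcible among kernels by Lemma~\ref{lem:kernel}; this is also a special case of~\cite{GKP}.
Thus both factors of $U\otimes V_0$ are finitely forcible in the stronger sense,
while the product is not finitely forcible even in the weaker sense.

\begin{corollary}
\label{cor:square}
There exists a graphon $Z$ that is finitely forcible among kernels such that $Z\otimes Z$ is not finitely forcible among graphons.
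\end{corollary}

\begin{proof}
Let $Z$ be the disjoint union of $U$ and $V_0$, placed on sets of measure $3/5$ and $2/5$, respectively.
The points of the second set have degree $1/5$.
The degrees in the first set are $3/20$, $3/10$, $9/20$ and one value that is at most $3/40$.
So, the indicators of the two sets are polynomials in the degree.
As in the proof of Lemma~\ref{lem:system}, finitely many densities force a kernel to have only these five degrees and
to be the disjoint union of two kernels on the corresponding sets of measure $3/5$ and $2/5$.
The density of a graph in either of these two kernels is then a fixed linear combination of densities in the whole kernel.
Since $U$ and $V_0$ are finitely forcible among kernels, so is $Z$.

The graphon $Z\otimes Z$ is a disjoint union of four graphons, one of which is $U\otimes V_0$.
The density of a connected graph $F$ in a disjoint union of graphons $Z_i$ placed on sets of measure $m_i$ is
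$\sum_i m_i^{|V(F)|}t(F,Z_i)$, and densities are multiplicative over the components of a graph.
Given a finite set $\FF$, take $U'$ and $T$ from the proof of Theorem~\ref{thm:tensor}
applied to $V_0$ and to the set of components of the graphs in $\FF$.
Replacing $U\otimes V_0$ with $U'\otimes V_0$ in $Z\otimes Z$ preserves the densities of all graphs in $\FF$ and changes the density of $T$.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

The graphon in Theorem~\ref{thm:range} is equal to $1$ on a set of positive measure, and
the proof that it is finitely forcible depends on this.
We do not know whether the two notions of forcibility can differ for a graphon that stays away from the ends of the interval $[0,1]$.

\begin{problem}
Let $W$ be a graphon with values in $[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$.
If $W$ is finitely forcible among graphons, is it finitely forcible among kernels?
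\end{problem}

In Theorem~\ref{thm:tensor} and Corollary~\ref{cor:square}, information is lost because one of the factors has a bipartite component.
Theorem~\ref{thm:range} shows that no such component is needed in the case of forcing among graphons.
For forcing among kernels, the following case is left open.

\begin{problem}
Let $U$ and $V$ be graphons that are finitely forcible among kernels, and suppose that $V$ is bounded away from zero.
Is $U\otimes V$ finitely forcible among kernels?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CGW}
F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson:
\emph{Quasi-random graphs}, Combinatorica 9 (1989), 345--362.

\bibitem{CKM}
J.~W. Cooper, D.~Kr\'al' and T.~L. Martins:
\emph{Finitely forcible graph limits are universal}, Adv. Math. 340 (2018), 819--854.

\bibitem{GGKK}
R.~Glebov, A.~Grzesik, T.~Klimo\v sov\'a and D.~Kr\'al':
\emph{Finitely forcible graphons and permutons}, J. Combin. Theory Ser. B 110 (2015), 112--135.

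\bibitem{GKV}
R.~Glebov, D.~Kr\'al' and J.~Volec:
\emph{Compactness and finite forcibility of graphons}, J. Eur. Math. Soc. 21 (2019), 3199--3223.

\bibitem{GKL}
A.~Grzesik, D.~Kr\'al' and L.~M. Lov\'asz:
\emph{Elusive extremal graphs}, Proc. Lond. Math. Soc. 121 (2020), 1685--1736.

\bibitem{GKP}
A.~Grzesik, D.~Kr\'al' and O.~Pikhurko:
\emph{Forcing generalised quasirandom graphs efficiently}, Combin. Probab. Comput. 33 (2024), 16--31.

\bibitem{KLN}
D.~Kr\'al', J.~Lee and J.~A. Noel:
\emph{Forcing quasirandomness with $4$-point permutations}, arXiv preprint (July 2024).

\bibitem{Kur}
M.~Kure\v cka:
\emph{Lower bound on the size of a quasirandom forcing set of permutations}, Combin. Probab. Comput. 31 (2022), 304--319.

\bibitem{Lov}
L.~Lov\'asz:
\emph{On the cancellation law among finite relational structures}, Period. Math. Hungar. 1 (1971), 145--156.

\bibitem{LSos}
L.~Lov\'asz and V.~T. S\'os:
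\emph{Generalized quasirandom graphs}, J. Combin. Theory Ser. B 98 (2008), 146--163.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy:
\emph{Finitely forcible graphons}, J. Combin. Theory Ser. B 101 (2011), 269--301.

\bibitem{SYZ}
X.~Shu, J.~Yu and J.~Zhang:
\emph{Infinitesimal finite forcibility and step kernels}, arXiv:2608.21992 (2026).

\bibitem{Zha}
J.~Zhang:
\emph{Real-analytic finitely forcible kernels}, arXiv:2608.22778 (2026).

\end{thebibliography}

\end{document}
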